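\documentclass{amsart}
\usepackage{amssymb, amsfonts, amsthm}

\title{Quasicommuting minors on positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\begin{document}

\begin{abstract}
Two quantum Pl\"ucker coordinates quasicommute exactly when their index sets are weakly separated. Oh, Postnikov and Speyer proved that all maximal weakly separated collections have the same size. They asked what becomes of this theory on a positroid variety, where more pairs of minors can quasicommute.

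We answer this question. Two Pl\"ucker coordinates quasicommute on a positroid variety if and only if exactly one noncrossing matching between their index sets satisfies the rank conditions of the positroid. A family of them quasicommutes if and only if it consists of monomials in a single cluster. Every weakly separated family of bases extends to a quasicommuting family of full dimension, whether or not it contains the Grassmann necklace. For arbitrary quasicommuting families, however, purity is false. It fails on a positroid variety of codimension two in $\Gr(4,10)$.
\end{abstract}

\maketitle

\section{Introduction}

Leclerc and Zelevinsky \cite{LZ} found the rule that decides when two quantum flag minors quasicommute, and Scott \cite{Scott} carried it over to the Grassmannian. Place $[n]=\{1,\dots,n\}$ around a circle. Two $k$ element subsets $I$ and $J$ are \emph{weakly separated} if some chord has $I\setminus J$ on one side and $J\setminus I$ on the other. This is the condition for the quantum Pl\"ucker coordinates $\Delta_I$ and $\Delta_J$ to quasicommute.

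The \emph{purity theorem}, proved by Danilov, Karzanov and Koshevoy \cite{DKK} and by Oh, Postnikov and Speyer \cite{OPS}, says that all maximal weakly separated collections have the same size. In $\binom{[n]}{k}$ that size is $k(n-k)+1$. By \cite[Theorem~7.1]{OPS}, these collections index the clusters of $\Gr(k,n)$ that consist of Pl\"ucker coordinates.

Now let $\M$ be a positroid, and let $\ell$ be the dimension of its positroid variety $\Pi_\M$. Oh, Postnikov and Speyer proved purity, with size $\ell+1$, for the weakly separated collections in $\M$ that contain the Grassmann necklace of $\M$. But weak separation records quasicommutation on the ambient Grassmannian. They pointed out in \cite[Section~7]{OPS} that further pairs of minors may quasicommute on $\Pi_\M$. They posed the problem of developing the theory of \cite{LZ} and \cite{Scott} there, and of relating it to clusters. We solve this problem, starting from the following definition.

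\begin{definition}\label{def:main}
Let $I,J\in\M$. A \newword{matching of $(I,J)$} is a family of disjoint chords, called \emph{arcs}, that pairs the points of $I\setminus J$ with the points of $J\setminus I$. It is \newword{admissible} if, for every cyclic interval $A$,
\begin{equation}\label{eq:adm}
|I\cap J\cap A|+\#\{\text{arcs with at least one end in }A\}\ \le\ \rk_\M(A).
\end{equation}
We call $I$ and $J$ \newword{$\M$-separated} if $(I,J)$ has exactly one admissible matching. A collection is $\M$-separated if its members are pairwise $\M$-separated.
\end{definition}

For $\M=\binom{[n]}{k}$ this is weak separation. In the theorems below $\M$ is connected; see Remark~\ref{rem:disconnected} for the general case.

\begin{theorem}\label{thm:criterion}
For $I,J\in\M$, the following are equivalent:
\begin{enumerate}
\item $\Delta_I$ and $\Delta_J$ quasicommute in the quantum coordinate ring of $\Pi_\M$.
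\item The Poisson bracket $\{\Delta_I,\Delta_J\}$ is a constant multiple of $\Delta_I\Delta_J$ on $\Pi_\M$.
\item $I$ and $J$ are $\M$-separated.
\item $\Delta_I\Delta_J$ is a cluster monomial of the open positroid variety.
\end{enumerate}
\end{theorem}

Pl\"ucker coordinates can factor on $\Pi_\M$, so cardinality is the wrong way to measure a collection. For $\C\subseteq\M$, let $\dim\C$ be the rank of the multiplicative group generated by the functions $\Delta_I$, $I\in\C$, on the cone over $\Pi_\M$. On the Grassmannian, $\dim\C=|\C|$. Our next result is the analogue of Scott's bound and of \cite[Theorem~7.1]{OPS}.

\begin{theorem}\label{thm:clusters}
A collection $\C\subseteq\M$ is $\M$-separated if and only if there is a cluster in which all $\Delta_I$, $I\in\C$, are cluster monomials. In that case $\dim\C\le\ell+1$. If equality holds, then every variable of this cluster divides some $\Delta_I$ with $I\in\C$.
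\end{theorem}

The purity question for $\M$ is whether every maximal $\M$-separated collection has dimension $\ell+1$. In the positive direction, we can drop the hypothesis on the Grassmann necklace.

\begin{theorem}\label{thm:extend}
Every weakly separated collection $\C\subseteq\M$ is contained in an $\M$-separated collection of dimension $\ell+1$.
\end{theorem}

In general, though, the answer is negative.

\begin{theorem}\label{thm:impure}
Let $\M$ consist of all $4$ element subsets of $[10]$ other than $\{1,2,3,4\}$ and $\{1,2,9,10\}$. This is a connected positroid with $\ell+1=23$. The sets
$$\{3,4,9,10\},\qquad \{1,2,5,8\},\qquad \{1,2,6,7\}$$
are pairwise $\M$-separated, but every $\M$-separated collection containing them has dimension at most $22$.
\end{theorem}

\subsection{Related work}
Galashin and Lam \cite{GL} constructed the cluster structure on open positroid varieties. M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV} proved that every nonzero Pl\"ucker coordinate is a cluster monomial in it. Fraser and Sherman-Bennett \cite{FSB} found seeds of Pl\"ucker coordinates beyond those of \cite{OPS} by relabeling plabic graphs. Wu \cite{Wu} proved their conjecture that these seeds belong to the same cluster structure, up to frozen factors. These papers produce compatible families of Pl\"ucker coordinates. Theorems~\ref{thm:criterion} and~\ref{thm:clusters} determine all of them.

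Our main tool is the expansion of a product of two minors over noncrossing matchings. Classically this is the theory of Temperley--Lieb immanants, due to Rhoades and Skandera \cite{RS} and, for positroids, to Lam \cite{Lam}. Quantum versions go back to Frenkel and Khovanov \cite{FK} and to Danilov and Karzanov \cite{DK}. We derive the form that we need in Section~\ref{sec:products}. The argument that log-canonical cluster monomials are compatible follows Cao \cite{Cao}. The homomorphism of Section~\ref{sec:degenerate} is the familiar quantization of the factorization of a matrix into elementary matrices.

\subsection{Scope}
These results settle the problem posed in \cite{OPS}, but their reach is narrower than that of the purity theorem itself. We have no planar model, comparable to plabic graphs, for the clusters of Theorem~\ref{thm:clusters}. We do not decide whether purity holds for all positroids of rank three. We also prove nothing about the harder problem of describing clusters whose variables are not factors of Pl\"ucker coordinates.

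\section{Notation}

We write $<_a$ for the linear order $a<_a a+1<_a\cdots<_a a-1$ on $[n]$, and $\le_a$ for the resulting termwise order on $\binom{[n]}{k}$. We abbreviate $\{1,2,5\}$ by $125$, and $S\cup\{a,b\}$ by $Sab$.

Let $\I=(I_1,\dots,I_n)$ be the Grassmann necklace of $\M$, so that $\M$ consists of the sets $K$ with $I_a\le_a K$ for all $a$. Equivalently,
\begin{equation}\label{eq:rank}
K\in\M\quad\Longleftrightarrow\quad |K\cap A|\le\rk_\M(A)\ \text{ for all cyclic intervals }A.
\end{equation}

Let $\OO_q(\Gr)$ be the $\CC(q)$-algebra generated by the maximal quantum minors $\Delta_I$ of a $k\times n$ quantum matrix, with the conventions of \cite{KLR}. The \newword{quantum coordinate ring} of $\Pi_\M$ is
$$\OO_q(\M):=\OO_q(\Gr)/(\Delta_K:\ K\notin\M).$$
Elements $f$ and $g$ \newword{quasicommute} if $fg=\lambda gf$ for some $\lambda\in\CC(q)$.

We write $\OO(\M)$ for the corresponding commutative ring at $q=1$. By \cite{KLS}, it is the homogeneous coordinate ring of $\Pi_\M$, a domain of dimension $\ell+1$. Let $R(\M)$ be its localization at the $\Delta_I$ with $I\in\I$. Our Poisson bracket is the limit of $(fg-gf)/(q-1)$ as $q\to1$. Functions $f$ and $g$ are \newword{log-canonical} if $\{f,g\}\in\CC fg$.

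\section{Matchings in a positroid}

Fix disjoint sets $S,P\subseteq[n]$ with $|P|=2m$ and $|S|=k-m$. A \newword{diagram} is a noncrossing perfect matching $\tau$ of $P$. A \newword{transversal} of $\tau$ is a set consisting of $S$ together with one end of each arc. If $S=I\cap J$ and $P=I\mathbin{\triangle}J$, then the matchings of $(I,J)$ are the diagrams that have $I$, and hence $J$, as a transversal. Condition~\eqref{eq:adm}, with $S$ in place of $I\cap J$, makes sense for any diagram.

\begin{lemma}\label{lem:transversal}
A diagram is admissible if and only if all of its transversals belong to $\M$.
\end{lemma}

\begin{proof}
The left hand side of~\eqref{eq:adm} is the maximum of $|K\cap A|$ over all transversals $K$. Now apply~\eqref{eq:rank}.
\end{proof}

\begin{lemma}\label{lem:ws}
Every pair $(I,J)$ has a matching. It has only one if and only if $I$ and $J$ are weakly separated.
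\end{lemma}

\begin{proof}
To find a matching, repeatedly join and remove two neighboring points of $P$, one in $I$ and one in $J$. If $I$ and $J$ are weakly separated, then the arcs must be nested, so the matching is unique.

Conversely, suppose that the matching is unique. Direct each arc from $I$ to $J$. The arcs cut the disk into regions. If two arcs $a\to b$ and $c\to d$ ran the same way around a region, then replacing them by $a\to d$ and $c\to b$ would give a second matching. So every region is bounded by at most two arcs, running opposite ways around it. The arcs are therefore parallel, with all their tails on the same side.
\end{proof}

\begin{example}\label{ex:three}
Let $I=12ab$ and $J=34cd$, where $4<a<b<c<d$. There are three matchings:
$$\{23,\,4a,\,bc,\,d1\},\qquad\{23,\,14,\,bc,\,ad\},\qquad\{2c,\,3b,\,4a,\,d1\}.$$
Suppose that $c=n-1$ and $d=n$, and that $\M$ contains all $4$ element sets except $1234$ and $12cd$. The second matching has the transversal $12cd$, and the third has the transversal $1234$. The first has neither. So $I$ and $J$ are $\M$-separated, although they are not weakly separated.
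\end{example}

\begin{example}
Let $\M=\binom{[6]}{3}\setminus\{123,345,156\}$. Of the five matchings of $(135,246)$, the admissible ones are $\{12,34,56\}$ and $\{23,45,61\}$. They have no arc in common. So a failure of $\M$-separation need not come from two ways of joining four points.
\end{example}

\section{Products of two quantum minors}\label{sec:products}

Keep $S$ and $P$ fixed. Let $W\subset\OO_q(\Gr)$ be the span of the products $\Delta_I\Delta_J$ with $I\cap J=S$ and $I\mathbin{\triangle}J=P$. For a matching $\tau$ of $(I,J)$, let $\nu(\tau)$ be the number of arcs whose smaller end lies in $J$. Exchanging $I$ and $J$ replaces $\nu(\tau)$ by $m-\nu(\tau)$.

\begin{proposition}\label{prop:expand}
There is a basis $(F_\tau)$ of $W$, indexed by diagrams, such that
\begin{equation}\label{eq:expand}
\Delta_I\Delta_J=\sum_{\tau\text{ a matching of }(I,J)}q^{-\nu(\tau)}F_\tau .
\end{equation}
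The same holds at $q=1$.
\end{proposition}

\begin{proof}
Let $E$ be the vector space whose basis is the set of pairs $(I,J)$ as above. Multiplication is a surjection $E\to W$. We use two standard facts; see \cite{KLR}. First, by the standard monomial basis, $\dim W$ is the Catalan number $\binom{2m}{m}-\binom{2m}{m-1}$. Second, suppose that $K\cap L=S$, $K\mathbin{\triangle}L=P$, $|K|=k-1$ and $|L|=k+1$. Then the quantum Pl\"ucker relation says that the kernel of $E\to W$ contains
$$r_{K,L}=\sum_{i\in L\setminus K}(-q)^{e(i)}\,(K\cup\{i\},\,L\setminus\{i\}),$$
where
$$e(i)=\#\{j\in K:j>i\}+\#\{j\in L:j<i\}.$$

At $q=1$, the coefficients of the $r_{K,L}$ form the inclusion matrix of $(m-1)$ element subsets versus $m$ element subsets of $P$, up to the signs of rows and columns. This matrix has rank $\binom{2m}{m-1}$. Hence the $r_{K,L}$ span the kernel.

For a diagram $\tau$, define $\phi_\tau\in E^*$ as follows. Its value on $(I,J)$ is $q^{-\nu(\tau)}$ if $\tau$ is a matching of $(I,J)$, and is $0$ otherwise. We claim that $\phi_\tau(r_{K,L})=0$.

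If some term is nonzero, then one arc of $\tau$ has both of its ends $a<b$ in $L\setminus K$, and every other arc joins $K\setminus L$ to $L\setminus K$. The nonzero terms are then $i=a$ and $i=b$. The points of $P$ strictly between $a$ and $b$ are matched among themselves, so $e(b)=e(a)+1$. The value of $\nu$ is also one larger for $i=b$ than for $i=a$. The two terms therefore cancel, and $\phi_\tau$ descends to $W$.

Fix $a\in[n]$. Let $K_\tau$ be the transversal of $\tau$ that uses the $<_a$-first end of each arc, and let $L_\tau$ be the opposite transversal. The set $K_\tau$ determines $\tau$. If $\sigma$ is a matching of $(K_\tau,L_\tau)$, then $K_\tau$ is a transversal of $\sigma$, so $K_\sigma\le_aK_\tau$. Thus the matrix $\phi_\sigma(K_\tau,L_\tau)$ is triangular, with powers of $q$ on the diagonal. The number of diagrams is $\dim W$, so the $\phi_\tau$ form a basis of $W^*$. Take $(F_\tau)$ to be the dual basis.
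\end{proof}

The triangularity also shows that, for each $a$,
\begin{equation}\label{eq:triangular}
F_\tau\ \text{ is a $\mathbb{Z}[q^{\pm1}]$-combination of products }\Delta_K\Delta_L\text{ with }K\le_aK_\tau.
\end{equation}

\begin{proposition}\label{prop:basis}
In both $\OO_q(\M)$ and $\OO(\M)$, the elements $F_\tau$ with $\tau$ inadmissible vanish, and those with $\tau$ admissible are linearly independent.
\end{proposition}

\begin{proof}
The defining ideal is generated by Pl\"ucker coordinates, and is homogeneous for the $\mathbb{Z}^n$-grading. So it meets $W$ in the span of the products $\Delta_K\Delta_L\in W$ with $K\notin\M$ or $L\notin\M$. By Lemma~\ref{lem:transversal}, every matching of such a pair is inadmissible. So this span lies in the span of the inadmissible $F_\tau$.

Conversely, suppose that $\tau$ violates~\eqref{eq:adm} for a cyclic interval $A$ that starts at $a$. Then $|K_\tau\cap A|>\rk_\M(A)$. Every $K\le_aK_\tau$ obeys $|K\cap A|\ge|K_\tau\cap A|$, so is not in $\M$. By~\eqref{eq:triangular}, $F_\tau$ lies in the ideal.
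\end{proof}

Comparing~\eqref{eq:expand} for $(I,J)$ and for $(J,I)$, we find that the Poisson bracket descends to $\OO(\M)$, where
\begin{equation}\label{eq:bracket}
\Delta_I\Delta_J=\sum_\tau F_\tau,\qquad
\{\Delta_I,\Delta_J\}=\sum_\tau\big(m-2\nu(\tau)\big)F_\tau .
\end{equation}
Both sums run over the admissible matchings of $(I,J)$. Since $\OO(\M)$ is a domain, every pair $I,J\in\M$ has an admissible matching. In particular, $\Delta_I\Delta_J\ne0$ in $\OO_q(\M)$. By Lemma~\ref{lem:ws}, weakly separated members of $\M$ are $\M$-separated.

\begin{corollary}\label{cor:nu}
For $I,J\in\M$, conditions (1) and (2) of Theorem~\ref{thm:criterion} are each equivalent to $\nu$ being constant on the admissible matchings of $(I,J)$. In that case $\Delta_I\Delta_J=q^{m-2\nu}\Delta_J\Delta_I$ in $\OO_q(\M)$.
\end{corollary}

\begin{proof}
Use Proposition~\ref{prop:basis} to compare coefficients in~\eqref{eq:expand} and in~\eqref{eq:bracket}.
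\end{proof}

It remains to show that $\nu$ cannot be constant unless there is only one admissible matching. For this we use clusters and total positivity.

\section{Consequences for cluster algebras}\label{sec:clusters}

Let $\M$ be connected. By \cite{GL}, the ring $R(\M)$ is a cluster algebra. Its frozen variables are the $\Delta_I$ with $I\in\I$. An initial extended cluster is given by the $\ell+1$ face labels of a reduced plabic graph for $\M$. We label faces as in \cite{OPS}. The other common labeling gives the same cluster monomials \cite{Pressland}.

In a \newword{cluster monomial}, we allow the frozen variables to have negative exponents. For a seed with extended cluster $x=(x_1,\dots,x_{\ell+1})$, we write $\hat y_j$ for the ratio of the two monomials in the exchange relation of the mutable variable $x_j$. We use the following known results.

\begin{enumerate}
\item[(A)] Every $\Delta_K$ with $K\in\M$ is a cluster monomial \cite[Theorem~8.9]{MMSV}.
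\item[(B)] In any seed, every element of $R(\M)$ is a Laurent polynomial in $x$. Every cluster variable $z$ has the form $x^{g}\Phi_z(\hat y)$, where $\Phi_z$ is a polynomial with constant term $1$ \cite{FZ4,DWZ}.
\item[(C)] If $\Phi_z$ does not involve $\hat y_j$, then $z$ and $x_j$ lie in a common cluster. If any two variables in a set lie in a common cluster, then so does the whole set \cite[Theorem~4.18]{FG}; see also \cite{CL}.
\item[(D)] At $q=1$, the $F_\tau$ are the Temperley--Lieb immanants. They are nonnegative wherever all Pl\"ucker coordinates are nonnegative \cite{Lam}.
\end{enumerate}

\begin{lemma}\label{lem:poisson}
There is a constant $\kappa\ne0$ with the following property. In every seed of $R(\M)$, the $x_i$ are pairwise log-canonical, and
$$\{x_i,\hat y_j\}=\kappa\,\delta_{ij}\,x_i\hat y_j.$$
\end{lemma}

\begin{proof}
This property is preserved by mutation, and it holds for the Grassmannian \cite{GSV,GrL}. In particular it holds for the seed of any maximal weakly separated collection in $\binom{[n]}{k}$ \cite{Scott2,OPS}.

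Let $\C$ be the set of face labels of a reduced plabic graph for $\M$. Extend it to a maximal weakly separated collection $\D\subseteq\binom{[n]}{k}$. By \cite[Proposition~9.4 and Theorem~9.12]{OPS}, the plabic tilings of $\C$ and $\D$ are embedded in the plane, and the tiles of $\C$ fill a neighborhood of each mutable vertex $I$ of $\C$. Each tile of $\C$ lies in a tile of $\D$ of the same color. So the two tilings have the same edges at $I$, and the exchange ratio at $I$ is the same monomial in both seeds. The required identities for $\C$ are thus restrictions to $\Pi_\M$ of identities for $\D$.
\end{proof}

The lemma implies that the monomials $\hat y_j$ are multiplicatively independent.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Corollary~\ref{cor:nu}, condition (3) implies (1), and (1) is equivalent to (2).

Assume (2). By (A), we may choose a seed in which $\Delta_I=x^u$, with $u_j\ge0$ for all mutable $j$. By (A) and (B), we have $\Delta_J=x^g\Phi(\hat y)$. Here $\Phi$ is the product of the $\Phi_z$ over the mutable variables $z$ that occur in $\Delta_J$, taken with multiplicity. By Lemma~\ref{lem:poisson}, there is a constant $c$ such that
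$$\{x^u,\,x^g\hat y^v\}=\Big(c+\kappa\sum_j u_jv_j\Big)\,x^u\,x^g\hat y^v$$
for every exponent vector $v$.

Condition (2) says that the scalar in this formula is the same for all monomials $\hat y^v$ of $\Phi$. One of these monomials is $1$, so $\sum_ju_jv_j=0$ for all of them. Therefore no $\Phi_z$ involves a $\hat y_j$ with $u_j>0$. By (C), every variable of $\Delta_I$ shares a cluster with every variable of $\Delta_J$, and hence all of these variables lie in one cluster. This proves (4).

Assume (4), and choose a seed in which $\Delta_I\Delta_J$ is a monomial. Give the variables $x_i$ arbitrary positive real values. Exchange relations involve no subtraction, so all cluster monomials become positive. By (A), all Pl\"ucker coordinates become nonnegative. By (D) and~\eqref{eq:bracket}, every admissible matching $\tau$ of $(I,J)$ then obeys
$$0\le \frac{F_\tau}{\Delta_I\Delta_J}\le1.$$
This ratio is a Laurent polynomial in $x$. A Laurent polynomial that is bounded on the positive orthant is constant, because it is unbounded in the direction of any nonzero vertex of its Newton polytope. So all of these $F_\tau$ are proportional. By Proposition~\ref{prop:basis} there is only one of them, which proves (3).
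\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
Let $\C$ be $\M$-separated. Write each $\Delta_I$, $I\in\C$, as a cluster monomial. We have just seen that any two of the variables that occur lie in a common cluster. By (C), all of them do. The converse follows from Theorem~\ref{thm:criterion}.

The $\Delta_I$ now lie in the group of Laurent monomials in one extended cluster, which has rank $\ell+1$. If they generate a subgroup of full rank, then every mutable variable occurs in one of them, necessarily with positive exponent.
\end{proof}

This gives the form of \cite[Theorem~7.1]{OPS} that holds for positroids.

\begin{corollary}
Let $\I\subseteq\C\subseteq\M$. Suppose that the $\Delta_I$, $I\in\C\setminus\I$, are irreducible in $R(\M)$, and that no two of them differ by a unit. Then the $\Delta_I$, $I\in\C$, form an extended cluster, up to frozen factors, if and only if $\C$ is $\M$-separated and $|\C|=\ell+1$.
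\end{corollary}

\begin{proof}
Mutable variables are not units. So an irreducible cluster monomial is a single mutable variable times a frozen monomial. Now apply Theorem~\ref{thm:clusters}.
\end{proof}

\begin{remark}\label{rem:disconnected}
Suppose that $\M$ is a direct sum of positroids on a cyclic interval $A$ and on its complement. Then $|I\cap A|=|J\cap A|=\rk_\M(A)$, so~\eqref{eq:adm} forbids any arc from leaving $A$. An admissible matching is therefore a pair of admissible matchings, one for each summand, and $\nu$ is additive. By Corollary~\ref{cor:nu} and induction, conditions (1), (2) and (3) of Theorem~\ref{thm:criterion} are equivalent for every positroid.
\end{remark}

\section{Degenerating weakly separated collections}\label{sec:degenerate}

We deduce Theorem~\ref{thm:extend} from a stronger statement, which turns every plabic graph for the Grassmannian into a cluster for $\Pi_\M$.

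\begin{theorem}\label{thm:flat}
There is a map $I\mapsto I^\flat$ from $\binom{[n]}{k}$ to $\M$, equal to the identity on $\M$, with the following property. If $\D$ is a maximal weakly separated collection in $\binom{[n]}{k}$, then $\D^\flat=\{I^\flat:I\in\D\}$ is $\M$-separated and has dimension $\ell+1$.
\end{theorem}

\begin{proof}
Let $T$ be the $\CC(q)$-algebra generated by $a^{\pm1}$ and $b$, subject to $ab=qba$. Fix $1\le i<n$. Starting from the $n\times n$ identity matrix, put $a$ in position $(i,i)$, put $a^{-1}$ in position $(i+1,i+1)$, and put $b$ in one of the positions $(i,i+1)$ and $(i+1,i)$. This \emph{elementary matrix} satisfies the relations of a quantum matrix. Its principal quantum minors are powers of $a$. Its only other nonzero minors equal $b$. They are the minors $[K|I]$ in which $I$ is obtained from $K$ by moving one element from $i$ to $i+1$ in the first case, and from $i+1$ to $i$ in the second.

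The coaction $\Delta_I\mapsto\sum_K\Delta_K\otimes[K|I]$ of quantum matrices on $\OO_q(\Gr)$ is an algebra homomorphism. Choose a sequence of $r$ elementary matrices, and apply the coaction once for each. Passing to the quotient in the first factor gives a homomorphism
$$\psi:\OO_q(\Gr)\longrightarrow\OO_q(\M)\otimes T^{\otimes r}.$$
The element $\psi(\Delta_I)$ is a sum over walks $K_0,K_1,\dots,K_r=I$ with $K_0\in\M$. At step $j$, a walk either stays still or makes the move allowed by the $j$th matrix. It contributes $\Delta_{K_0}$ times a monomial, in which $b_j$ has exponent $1$ if the walk moves at step $j$ and exponent $0$ otherwise. For fixed $I$, these exponents determine the walk.

We choose the sequence long enough that any set can walk to any other. Then $\psi(\Delta_I)\ne0$. Order the terms lexicographically by their degrees in $b_1,\dots,b_r$, and write the lowest term as $\Delta_{I^\flat}\otimes\mu_I$. If $I\in\M$, the lowest term comes from the walk that never moves, so $I^\flat=I$.

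Let $I$ and $J$ be weakly separated. Then $\Delta_I$ and $\Delta_J$ quasicommute in $\OO_q(\Gr)$, and so their images under $\psi$ quasicommute. Since $\Delta_{I^\flat}\Delta_{J^\flat}\ne0$, the lowest term of either product is the product of the lowest terms. The monomials $\mu_I$ and $\mu_J$ quasicommute. Hence $\Delta_{I^\flat}$ and $\Delta_{J^\flat}$ quasicommute in $\OO_q(\M)$. By Theorem~\ref{thm:criterion}, the collection $\D^\flat$ is $\M$-separated.

To compute its dimension, set $q=1$ and all $a_j=1$. Let $\mathbb{F}$ be the field generated over $\CC$ by the $\Delta_{I^\flat}$ with $I\in\D$. Call a set $K$ \emph{good} if $\Delta_{K^\flat}\in\mathbb{F}$. Apply $\psi$ to a three term relation
$$\Delta_{Sac}\Delta_{Sbd}=\Delta_{Sab}\Delta_{Scd}+\Delta_{Sad}\Delta_{Sbc}.$$
The lowest terms of the two products on the right cannot cancel, because their coefficients are positive on the totally nonnegative cell of $\M$. So $\Delta_{(Sac)^\flat}\Delta_{(Sbd)^\flat}$ equals one of those two coefficients, or their sum. Thus $Sbd$ is good whenever the other five sets are good.

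Every $k$ element set lies in some maximal weakly separated collection. By \cite[Theorem~1.4]{OPS}, that collection is reached from $\D$ by mutations, each of which is governed by a three term relation. So every set is good, and $\mathbb{F}$ is the whole fraction field of $\OO(\M)$. It follows that $\dim\D^\flat\ge\ell+1$. Theorem~\ref{thm:clusters} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Extend $\C$ to a maximal weakly separated collection $\D$ in $\binom{[n]}{k}$. Then $\C\subseteq\D^\flat$.
\end{proof}

\section{The failure of purity}

In this section we prove Theorem~\ref{thm:impure}. We write $0$ for $10$. Let $B_1=1234$ and $B_2=9012$, and let $\M=\binom{[10]}{4}\setminus\{B_1,B_2\}$. This is the positroid of the Grassmann necklace
$$\I=(1235,\ 2345,\ 3456,\ 4567,\ 5678,\ 6789,\ 7890,\ 8901,\ 9013,\ 0123).$$
It is connected, because these ten sets are distinct. Its decorated permutation has two alignments, so $\ell=24-2=22$.

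Put $Y=3490$. The sets $1258$ and $1267$ are weakly separated from each other. By Example~\ref{ex:three}, each is $\M$-separated from $Y$. Let $\C$ be a maximal $\M$-separated collection containing these three sets. We must show that $\dim\C\le22$.

The reflection that exchanges $1\leftrightarrow2$, $3\leftrightarrow0$, $4\leftrightarrow9$, $5\leftrightarrow8$ and $6\leftrightarrow7$ preserves $\M$ and each of the three sets.

A matching of $(K,L)$ is inadmissible exactly when $B_1$ or $B_2$ is one of its transversals. The set $B_i$ can be a transversal only if
\begin{equation}\label{eq:between}
K\cap L\subseteq B_i\subseteq K\cup L.
\end{equation}
In that case the matching is determined. Indeed, the points of $B_i\setminus(K\cap L)$ are consecutive in $K\mathbin{\triangle}L$, so their arcs must be nested. If~\eqref{eq:between} fails for both values of $i$, then $K$ and $L$ are $\M$-separated if and only if they are weakly separated.

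\begin{lemma}\label{lem:none}
If $K\in\C$ contains neither $1$ nor $2$, then $K$ belongs to $\I$ or is one of
$$Y,\quad 3457,\quad 3567,\quad 6780,\quad 6890.$$
\end{lemma}

\begin{proof}
Assume that $K\ne Y$. Let $L=12ab$ be either $1258$ or $1267$.

Suppose first that $K$ misses both $a$ and $b$. No gap of $L$ has four elements, so $K$ and $L$ are not weakly separated. Hence some matching of $(K,L)$ is inadmissible. By symmetry, say that it has the transversal $B_1$. Then $3,4\in K$, and these two points are matched to the two smallest points of $(K\cup L)\setminus B_1$. Those must be $a$ and $b$. So $K=34cd$ with $c,d>b$. As in Example~\ref{ex:three}, there are three matchings, so $B_2$ must also be a transversal of one of them. This forces $K=Y$, a contradiction.

So $K$ contains $a$ or $b$. Then~\eqref{eq:between} fails, and $K$ is weakly separated from $L$. If $K$ contains only one of $a$ and $b$, this means that its other three elements are all smaller, or all larger, than the missing one.

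For $L=1267$, we conclude that either $K\supset\{6,7\}$ or $K$ is one of $3456$, $3457$, $6890$ and $7890$. If $K\supset\{6,7\}$, then the condition for $L=1258$ leaves only $5678$, $3567$, $4567$, $6789$ and $6780$.
\end{proof}

\begin{lemma}\label{lem:one}
If $K\in\C$ contains exactly one of $1$ and $2$, then $K\supset\{3,4\}$ or $K\supset\{9,0\}$.
\end{lemma}

\begin{proof}
Condition~\eqref{eq:between} fails for $(K,Y)$, so $K$ is weakly separated from $Y$. Suppose that $K$ omits a point of $\{3,4\}$ and a point of $\{9,0\}$. Then $K$ contains a point of $\{5,6,7,8\}$. These three points and the point of $K\cap\{1,2\}$ alternate between $Y\setminus K$ and $K\setminus Y$, a contradiction.
\end{proof}

Next we factor the coordinates of the sets that meet $\{1,2\}$. Write $f\equiv g$ if $f/g$ is a Laurent monomial in the frozen variables.

On $\Pi_\M$, the vectors indexed by $B_1$ lie in a hyperplane. So, for each three element subset $U\subset B_1$ and each $c\notin B_1$,
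$$\Delta_{Uc}\,\Delta_{1235}=\Delta_{U5}\,\Delta_{123c}.$$
In the same way, $\Delta_{Uc}\,\Delta_{0128}=\Delta_{U8}\,\Delta_{012c}$ for $U\subset B_2$ and $c\notin B_2$. Taking $U=901$ and $c=3$ shows that $\Delta_{0128}\equiv1$. We obtain
\begin{align*}
\Delta_{234c}&\equiv\Delta_{123c}, &\Delta_{134c}&\equiv\Delta_{1345}\Delta_{123c}, &\Delta_{124c}&\equiv\Delta_{1245}\Delta_{123c} &&(c\notin B_1),\\
\Delta_{901c}&\equiv\Delta_{012c}, &\Delta_{902c}&\equiv\Delta_{2890}\Delta_{012c}, &\Delta_{912c}&\equiv\Delta_{1289}\Delta_{012c} &&(c\notin B_2).
\end{align*}
In particular, $\Delta_{1239}\equiv\Delta_{1289}$ and $\Delta_{0124}\equiv\Delta_{1245}$.

Let $H=\{3,5,6,7,8,0\}$, and put
$$\G=\{1345,\ 2890,\ 1245,\ 1289\}\ \cup\ \{12cd:\ c,d\in H,\ c\ne d\}.$$

\begin{lemma}\label{lem:factor}
If $K\in\C$ meets $\{1,2\}$, then $\Delta_K$ is a product of coordinates indexed by $\G\cap\C$, up to a frozen monomial.
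\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one}, the set $K$ contains $\{1,2\}$, or else it contains one of $1$ and $2$ together with $\{3,4\}$ or $\{9,0\}$. In each case, the identities above express $\Delta_K$ as a product of coordinates indexed by $\G$, up to a frozen monomial.

By Theorem~\ref{thm:clusters}, there is a seed in which every member of $\C$ gives a monomial. Each factor of $\Delta_K$ is then a unit in the Laurent polynomial ring of this seed, and hence is a scalar multiple of a Laurent monomial. By Lemma~\ref{lem:poisson}, it is log-canonical with $\Delta_L$ for every $L\in\C$. By Theorem~\ref{thm:criterion} and the maximality of $\C$, its index set lies in $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impure}]
By Lemmas~\ref{lem:none} and~\ref{lem:factor}, the group that defines $\dim\C$ lies in the group generated by the ten frozen variables and the coordinates of those members of $\C$ that appear in the following list. We bound the contribution of each line.

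\begin{enumerate}
\item The sets $Y$, $3457$ and $6890$ contribute at most $3$.

\item The sets $1245$ and $3567$ contribute at most $1$. They are not weakly separated, and~\eqref{eq:between} fails because both contain $5$. So they are not $\M$-separated.

\item By symmetry, the sets $1289$ and $6780$ contribute at most $1$.

\item The sets $1345$ and $2890$ contribute at most $1$. This pair has the two matchings $\{12,30,49,58\}$ and $\{10,23,49,58\}$. Each has an arc inside $B_1$ and an arc inside $B_2$, so both are admissible.

\item The sets $12cd$ with $c,d\in H$ contribute at most $6$. For any two of them, \eqref{eq:between} fails, because neither contains $4$ or $9$. So those in $\C$ give noncrossing chords $cd$ of the hexagon $H$, and there are at most nine such chords, counting the six sides. The three sides $35$, $80$ and $03$ give coordinates that are $\equiv1$.
\end{enumerate}

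Altogether, $\dim\C\le10+3+1+1+1+6=22$.
\end{proof}

The face labels of a reduced plabic graph for $\M$ form an $\M$-separated collection of dimension $23$. So this positroid has maximal quasicommuting families of Pl\"ucker coordinates of different dimensions.

\end{document}
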